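\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb,amsmath,paralist}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{main}[theorem]{Main Result}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\qed\par}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
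\newcommand{\cE}{\mathcal{E}}
\newcommand{\HDS}{\mathcal{HDS}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\DG}{\mathcal{DG}}

\begin{document}

\title{A short proof of the geometric characterisation of the Veronese varieties over the ternions, degenerate split quaternions and sextonions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of De Schepper's classification of dual split Veronese sets over fields with more than two elements. In the presence of two kinds of quadrics, this classification singles out four subvarieties of the $\mathsf{E}_6$-variety. Our treatment of that case uses only linear algebra and elementary properties of hyperbolic quadrics. It needs no induction on point residues, no embedding theorems and no earlier classification.
\end{abstract}

\section{Introduction}

The projective planes over the ternions, the degenerate split quaternions and the sextonions have Veronese representations inside the Cartan variety $\cE_{6,1}(\K)$. De Schepper \cite{DS} proved that these representations can be recognised from three axioms on the quadrics they contain. Each of them has a distinguished subspace at infinity. We show that the axioms determine this subspace first, and that the rest of the variety can then be written down in coordinates.

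\subsection{Context: Axioms of Mazzocca--Melone type}

The axioms descend from those by which Mazzocca and Melone \cite{MM} described finite quadric Veronese varieties. They require that any two points lie on a quadric of a given family, that the spans of two such quadrics meet inside the point set, and that tangent spaces are small. For non-degenerate split quadrics, the sets with these properties were found by Schillewaert and Van Maldeghem \cite{SVM}. They include the split varieties in the second row of the Freudenthal--Tits magic square. Arbitrary non-degenerate quadrics are treated in \cite{DSV}, and cones over line-free quadrics in \cite{DV}.

The \emph{dual split Veronese sets} of \cite{DS} are built from cones over hyperbolic quadrics. They have ordinary points $X$, special points $Z$, and two families $\Xi$ and $\Theta$ of quadrics. The largest example with both families is the sextonionic plane of Landsberg and Manivel \cite{LM}; see also Westbury \cite{Wes} for the place of the sextonions in the magic square.

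\subsection{Motivation: A proof without residues}

The proof in \cite{DS} is an induction on the rank of the quadrics.\footnote{Our comparisons refer to the preprint \cite{DS}. We have not consulted the later journal article \cite{DVi}.} Residues need not inherit the axiom on tangent spaces. One therefore has to study sets satisfying only the other two axioms, which brings in projections and ``mutants'' of infinite families of varieties. Lines are sorted according to whether they lie in no, one or several members of $\Theta$, and a long analysis removes the last possibility. The remaining geometries are identified with the help of embedding theorems of Wells and Zanella.

Three observations allow us to avoid this. Put $Y=\<Z\>$, and let $Y_x$ be the set of points of $Y$ collinear with $x\in X$.
\begin{compactenum}[(1)]
\item Being joined by a line inside $Z$ is a transitive relation on $Z$ (Lemma~\ref{trans}). A pigeonhole argument then shows, for all ranks at once, that every member of $\Theta$ through $x$ contains $Y_x$ (Proposition~\ref{key}).
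\item The subspaces $Y_x$ consequently fill a Grassmannian, or a product of two, of diameter at most~$2$. This leaves three cases (Proposition~\ref{cases}).
\item In each case $X$ is parametrised by a linear map on a tensor product or an exterior square (Propositions~\ref{segre} and~\ref{grass}). The axiom on tangent spaces is needed only afterwards, to fix the dimensions.
\end{compactenum}

Several ingredients are borrowed, although we prove them here. Lemma~\ref{quad} is a variant of the Quadrangle Lemma of \cite{SVM}, and all three lemmas of Section~\ref{basic} have counterparts in \cite{DS}. From \cite{DS} we also take the use of the map $x\mapsto Y_x$, the idea of building a Segre or Grassmann variety in $X$ from suitably collinear basis points, and the idea of excluding projections by tensor rank.

\subsection{Main result: The classification of dual split Veronese sets}

The precise statement is Main Result~\ref{main}. Its hypotheses and conclusions are those of \cite{DS}.

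\textbf{Main Result, informal version.} \textit{Let $|\K|>2$. Up to forming cones, a dual split Veronese set with $\Theta\neq\emptyset$ is the Veronese variety over the ternions, the degenerate split quaternions or the sextonions, or one particular subvariety of the first of these. If $\Theta=\emptyset$, it is a cone over one of five varieties found in \cite{SVM}.}

We quote two results, both of which are also quoted in \cite{DS} and concern only the case $\Theta=\emptyset$. They are the description of $\cE_{6,1}(\K)$ by split octonions (Fact~\ref{e6}) and the theorem of \cite{SVM} (Fact~\ref{svm}).

\subsection{Structure of the paper}

\textbf{Section~\ref{var}} introduces the varieties and relates them to the algebras. \textbf{Section~\ref{dsv}} contains the axioms, their verification for the examples, and the main result. The classification occupies \textbf{Sections~\ref{prel} to~\ref{concl}} and is outlined in \textbf{Section~\ref{outline}}.

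\section{Subalgebras of the split octonions and their Veronese varieties}\label{var}

Throughout, $\K$ is a field with $|\K|>2$, so that every projective line has at least four points. We denote a point and a vector representing it by the same letter, and likewise for subspaces. \emph{Dimensions are vector space dimensions, unless they are called projective.} The annihilator of a subspace $U$ is $U^\circ$. A tensor is \emph{pure} if it is non-zero and of the form $a\otimes b$ or $a\wedge b$.

\subsection{The varieties}\label{models}

The Segre variety $\cS_{\ell,k}(\K)$ and the line Grassmannian $\cG_{n,2}(\K)$ consist of the pure tensors of $\K^{\ell+1}\otimes\K^{k+1}$ and of $\Lambda^2\K^n$, respectively.

Let $E=E_1\oplus E_2$ with $\dim E_1=\dim E_2=3$, and let $B\subseteq E_2$ be a subspace of dimension $k+1\in\{2,3\}$. Note that $E_1\wedge E_2\cong E_1\otimes E_2$. For $D$ and $Y$ as in the table below, put
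\[X=\{(a\wedge b,y)\in D\oplus Y \mid a\wedge b\neq 0,\ y(a)=y(b)=0\}.\]
We call $\<a,b\>$ the \emph{label} of the point $(a\wedge b,y)$.
\[\begin{array}{|l|c|c|c|c|c|}\hline
 & X & D & Y & Z & \text{parameters}\\ \hline
\text{half dual Segre variety} & \HDS_{2,k}(\K) & E_1\wedge B & E_2^\circ & Y & (1,0,2,-1)\\
\text{dual Segre variety} & \DS_{2,2}(\K) & E_1\wedge E_2 & E^* & E_1^\circ\cup E_2^\circ & (1,1,2,1)\\
\text{dual line Grassmannian} & \DG_{6,2}(\K) & \Lambda^2E & E^* & Y & (2,1,4,-1)\\ \hline
\end{array}\]
These are the varieties of \cite{DS}, with the linear dualities in their definition written as annihilators. The last two columns are used in Section~\ref{dsv}. Put $\iota_y(a\wedge b)=y(a)b-y(b)a$. Then $X\cup Y$ is cut out of $D\oplus Y$ by the Pl\"ucker equations for $\omega$ and the quadratic equations $\iota_y\omega=0$.

\subsection{The algebras}

Write $\overline P$ for the adjugate of a $2\times2$-matrix $P$ over $\K$. The split octonions $\bO'$ are the pairs of such matrices, with product and norm
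\[(P,M)(Q,N)=(PQ+N\overline M,\ \overline PN+QM),\qquad \mathsf N(P,M)=\det P-\det M.\]
If the second columns of $M$ and $N$ vanish, then $N\overline M=0$. Recording only first columns, we obtain the subalgebra $\bS$ of \emph{sextonions}. It consists of the pairs $(P,u)$ with $u\in\K^2$, and
\[(P,u)(Q,w)=(PQ,\ \overline Pw+Qu),\qquad \mathsf N(P,u)=\det P.\]
Taking $P$ diagonal gives the \emph{degenerate split quaternions} $\CD(\bL',0)$. Requiring in addition that $u\in\K\binom10$ gives the \emph{ternions} $\bT$. In these three algebras the radical is given by $P=0$. It is generated as an ideal by one element: take $u=\binom10$ in $\bT$ and $u=\binom11$ in the other two. Putting $u=0$ in $\bS$ and in $\bT$ gives the split quaternions $\bH'$ and the algebra $\bL'=\K\times\K$.

For each of these algebras $\A$, the \emph{Veronese variety} $\cV_2(\K,\A)$ is the projective closure of the set of points
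\begin{equation}\label{ver}
(1,\mathsf N(g),\mathsf N(h),gh,h,g)\in\K^3\oplus\A^3,\qquad g,h\in\A.
\end{equation}
Here the projective closure is the smallest superset that contains every line of which it contains three points. Clearly $\cV_2(\K,\A)\subseteq\cV_2(\K,\bO')$.

\begin{fact}[\cite{DSVV}]\label{e6}
The variety $\cV_2(\K,\bO')$ is projectively equivalent to $\cE_{6,1}(\K)$.
\end{fact}

\begin{prop}\label{algebras}
For $\A=\bT$, $\CD(\bL',0)$, $\bS$, the variety $\cV_2(\K,\A)$ is projectively equivalent to $X\cup Y$, where $X=\HDS_{2,2}(\K)$, $\DS_{2,2}(\K)$, $\DG_{6,2}(\K)$, respectively. For $\A=\bL',\bH'$ it is projectively equivalent to $\cS_{2,2}(\K)$, $\cG_{6,2}(\K)$, respectively.
\end{prop}
\begin{proof}
We include the last two cases by allowing $Y=0$. Let $E$ be the space of rows of length~$6$, with $E_1$ and $E_2$ supported on the odd and the even positions. For $g=(P,u)$ and $h=(Q,w)$, let $a,b$ be the rows of the matrix $(I\mid\overline P\mid Q)$, and let $y\in E^*$ be the column with blocks $-\overline Pw-Qu$, $w$, $u$. Up to sign, the coordinates of $a\wedge b$ are $1$, $\det P$, $\det Q$ and the entries of $P$, $Q$ and $PQ$. So a signed permutation of coordinates takes (\ref{ver}) to $(a\wedge b,y)$. Let the \emph{rank} of a point of $X$ be the dimension of the image of its label under the projection $\pi$ onto the first two coordinates. The points just obtained are exactly those of rank~$2$.

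The set $X\cup Y$ is projectively closed, being an intersection of quadrics. Let $x\in X$ have rank less than $2$. Write $x=(a\wedge b,y)$ with $\pi(a)=0$, and choose $a'$ with $\pi(a')\notin\<\pi(b)\>$. If $D=E_1\wedge E_2$, take $a,a'$ in one of the $E_i$ and $b$ in the other. There is a $y'\in Y$ with $y'(a')=y'(b)=0$ and $y'(a)=-y(a')$. On the line joining $x$ to $(a'\wedge b,y')$, all points other than $x$ are points of $X$ of larger rank. Hence the closure contains $X$. Finally, each $y\in Y$ vanishes on some label, so it lies on a line whose other points are in $X$.
\end{proof}

\section{Dual split Veronese sets}\label{dsv}

\subsection{Definition}

An \emph{$(r,v)$-cone} is a cone whose vertex has projective dimension $v\geq-1$ and whose base is a non-degenerate hyperbolic quadric in $\mathbb P^{2r+1}(\K)$.

Fix integers $r'>r\geq1$ and $v,v'\geq-1$. Let $X\cup Z$ be a spanning point set of $\mathbb P(W)$, for a $\K$-vector space $W$, and put $Y=\<Z\>$. Let $\Xi$ and $\Theta$ be families of subspaces with $|\Xi|>1$. We call their members \emph{symps}. Each symp $\zeta$ is to be spanned by $Q_\zeta:=\zeta\cap(X\cup Y)$ and to satisfy $X\cap\zeta=Q_\zeta\setminus Y$. Moreover:
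\begin{compactitem}
\item for $\xi\in\Xi$, the set $Q_\xi$ is an $(r,v)$-cone with vertex $V_\xi=Y\cap\xi$;
\item for $\theta\in\Theta$, the set $Q_\theta$ is an $(r',v')$-cone with vertex $V_\theta$, the subspace $Y\cap\theta$ is a maximal subspace of $Q_\theta$, and there is a subspace $R_\theta$ with $Y\cap\theta=V_\theta\oplus R_\theta$ and $Z\cap\theta=V_\theta\cup R_\theta$.
\end{compactitem}
Thus $\dim R_\theta=r'+1\geq3$. A subspace is \emph{singular} if it lies in $X\cup Y$. For $x\in X$, let $T_x$ be the span of the singular lines through $x$. For $x\in\xi\in\Xi$, let $T_x(\xi)$ be the tangent space of $Q_\xi$ at $x$.

\begin{defi}[\cite{DS}]\em
We call $(X,Z,\Xi,\Theta)$ a \emph{dual split Veronese set} (DSV) with parameters $(r,v,r',v')$ if:
\begin{compactenum}
\item[(S1)] any two points of $X\cup Z$ lie in a common symp;
\item[(S2)] any two distinct symps meet in a singular subspace;
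\item[(S3)] every $x\in X$ lies in symps $\xi_1,\xi_2\in\Xi$ with $T_x=T_x(\xi_1)+T_x(\xi_2)$.
\end{compactenum}
It is \emph{mono-symplectic} if $\Theta=\emptyset$, and \emph{duo-symplectic} otherwise.
\end{defi}

Every point of $X$ lies in a symp, so $X$ and $Y$ are disjoint.

\subsection{The duo-symplectic examples}

\begin{prop}\label{examples}
The varieties of Section~\ref{models} are DSVs, with $Z$ and the parameters as in the table.
\end{prop}
\begin{proof}
For $a\in E\setminus\{0\}$, and for a $4$-dimensional $U\subseteq E$ with an alternating trilinear form $t$ on $U$, put
\[\theta_a=(a\wedge E)\oplus\<a\>^\circ,\qquad \xi_{U,t}=\{(\omega,y)\in\Lambda^2U\oplus E^*\mid y|_U=t(\omega,\cdot)\}.\]
Let $\Theta$ and $\Xi$ consist of the intersections of these subspaces with $D\oplus Y$, for the following \emph{admissible} choices.
\begin{compactitem}
\item For $\DG_{6,2}(\K)$: all $a$, $U$ and $t$.
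\item For $\DS_{2,2}(\K)$: $a\in E_1\cup E_2$, and $U=U_1\oplus U_2$ with $2$-dimensional $U_i\subseteq E_i$.
\item For $\HDS_{2,k}(\K)$: as before, but with $a\in B$, $U_2\subseteq B$ and $t(U_1,U_2,U_2)=0$.
\end{compactitem}
The quadric in $\theta_a$ is defined by the form $(a\wedge b,y)\mapsto y(b)$, and the quadric in $\xi_{U,t}$ by the Pl\"ucker equation for $\omega$. They have the required shape and the stated parameters.

(S1) Two points of $Z$ vanish on a common admissible vector $a$, and every label contains an admissible $a$ on which a given point of $Z$ vanishes. So a pair involving a point of $Z$ lies in some $\theta_a$. The same holds for two points of $X$ whose labels share an admissible vector. Two points $(a\wedge b,y)$, $(a'\wedge b',y')$ with disjoint labels lie in $\xi_{U,t}$, where $U=\<a,b,a',b'\>$ and $t$ is determined by $t(a,b,\cdot)=y|_U$ and $t(a',b',\cdot)=y'|_U$. There remain the pairs $(a\wedge b,y)$, $(a\wedge b',y')$ in $\HDS_{2,k}(\K)$ with $a\in E_1$ and independent $b,b'\in B$. Here choose $a'\in E_1\setminus\<a\>$, put $U=\<a,a',b,b'\>$, and take the admissible $t$ with $t(a,b,a')=y(a')$ and $t(a,b',a')=y'(a')$.

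(S2) It suffices to show, for $\DG_{6,2}(\K)$, that a point $(\omega,y)\notin X\cup Y$ lies in at most one symp. If $\omega$ is pure, that symp can only be $\theta_a$ with $a=\iota_y\omega$. Otherwise it is some $\xi_{U,t}$. Then $\omega=a\wedge b+a'\wedge b'$ determines $U=\<a,b,a',b'\>$, and $t(\omega,\cdot)=y|_U$ determines $t$.

(S3) Let $x=(\omega,y)$ have label $S$. Every $(\omega',y')$ on a singular line through $x$ satisfies the linear conditions $\omega'\in S\wedge E$ and $\iota_y\omega'+\iota_{y'}\omega=0$. Hence $T_x$ projects into $D\cap(S\wedge E)$, and $T_x\cap Y\subseteq S^\circ$. Choose admissible $U,U'\supseteq S$ with $U\cap U'$ as small as possible, and forms $t,t'$ such that the corresponding symps contain $x$. Their tangent spaces at $x$ together project onto $D\cap(S\wedge E)$, and their vertices span $Y\cap S^\circ$. So these tangent spaces span $T_x$.
\end{proof}

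\subsection{Main result}

If $W=W_0\oplus V$ and $X_0$ is a point set of $\mathbb P(W_0)$, then the \emph{cone over $X_0$ with vertex $V$} means the set $X_0+V$. We allow $V=0$.

\begin{main}[De Schepper \cite{DS}]\label{main}
Let $(X,Z,\Xi,\Theta)$ be a DSV over a field $\K$ with $|\K|>2$. Up to projective equivalence, one of the following holds.
\begin{compactenum}[$(i)$]
\item $\Theta=\emptyset$, every member of $\Xi$ has vertex $\<Z\>$, and $X$ is a cone with vertex $\<Z\>$ over $\cS_{1,2}(\K)$, $\cS_{2,2}(\K)$, $\cG_{5,2}(\K)$, $\cG_{6,2}(\K)$ or $\cE_{6,1}(\K)$.
\item $\Theta\neq\emptyset$ and $X$ is a cone over $\HDS_{2,k}(\K)$, $k\in\{1,2\}$, a DSV with parameters $(1,0,2,-1)$.
\item $\Theta\neq\emptyset$ and $X$ is a cone over $\DG_{6,2}(\K)$, a DSV with parameters $(2,1,4,-1)$.
\item $\Theta\neq\emptyset$ and $X$ is $\DS_{2,2}(\K)$, a DSV with parameters $(1,1,2,1)$.
\end{compactenum}
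All the named varieties lie in $\cV_2(\K,\bO')$. Except for $\cS_{1,2}(\K)$, $\cG_{5,2}(\K)$ and $\HDS_{2,1}(\K)$, each of them, together with its subspace at infinity, is $\cV_2(\K,\A)$ for a split quadratic alternative algebra $\A$ whose radical is trivial or generated by one element.
\end{main}

\begin{rem}\em
In \cite{DS} the vertex in $(i)$ is identified with $Z$. We write $\<Z\>$ because, when $\Theta=\emptyset$, the axioms still hold if $Z$ is replaced by any spanning subset of $Y$.
\end{rem}

\subsection{Structure of the proof}\label{outline}

The assertions about the named varieties follow from Fact~\ref{e6} and Propositions~\ref{algebras} and~\ref{examples}, since the three exceptions lie in $\cS_{2,2}(\K)$, $\cG_{6,2}(\K)$ and $\HDS_{2,2}(\K)$. It remains to show that the list is complete.

\textbf{Section~\ref{prel}} collects basic properties and settles the mono-symplectic case. In \textbf{Section~\ref{Ystr}} we determine $Z$ and the subspaces $Y_x$ of a duo-symplectic DSV. \textbf{Sections~\ref{secS} and~\ref{secG}} provide coordinates in the resulting cases, and \textbf{Section~\ref{concl}} applies (S3).

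\section{Preliminaries}\label{prel}

Let $(X,Z,\Xi,\Theta)$ be a DSV. Two points $p,p'$ of $X\cup Y$ are \emph{collinear}, written $p\perp p'$, if $\<p,p'\>$ is singular. For points of $Q_\zeta$ this means $\beta_\zeta(p,p')=0$, where $\beta_\zeta$ is the polar form of a quadratic form defining $Q_\zeta$. Points of $X$ are called \emph{$X$-points}. For $x\in X$ we put $Y_x=\{y\in Y\mid y\perp x\}$.

\subsection{Basic properties}\label{basic}

A line with three points in $X\cup Y$ is singular: either it lies in $Y$, or it has two $X$-points and hence lies in a symp. By (S2), a point outside $X\cup Y$ lies in at most one symp. So two non-collinear points $p,p'$ lie in at most one symp, which we denote by $[p,p']$ if it exists. If $x\in X$ and $y\in Y\setminus Y_x$, then $[x,y]$ can only be a member of $\Theta$.

\begin{lemma}\label{quad}
Let $x\in X$ and $p\in X\cup Y$ be non-collinear, and let $s$ be collinear with both. Suppose that the line $sp$ is not contained in $Y$, or that it is contained in $Z$. Then $[x,p]$ exists and contains $s$.
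\end{lemma}
\begin{proof}
The plane $\<x,s,p\>$ meets $X\cup Y$ only in the lines $sx$ and $sp$. Indeed, if $u$ were a further point, every line of this plane through $u$ other than $us$ would be singular, and $xp$ would have three points in $X\cup Y$.

Choose distinct $x_1,x_2\in sx\setminus\{s\}$ and distinct $p_1,p_2\in sp\setminus\{s\}$, all in $X\cup Z$. This is possible because lines have at least four points. The lines $x_1p_1$ and $x_2p_2$ lie in symps by (S1), and they meet in a point outside $X\cup Y$. So these symps coincide and contain the plane.
\end{proof}

In particular, a symp contains every point collinear with two of its non-collinear $X$-points. We refer to this as \emph{convexity}. It shows that the symps are determined by $X$ and $Y$.

\begin{lemma}\label{fibre}
For $x\in X$, the set $Y_x$ is a subspace. The $X$-points of $\<x,Y\>$ are the points $x+y$ with $y\in Y_x$, and they satisfy $Y_{x+y}=Y_x$.
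\end{lemma}
\begin{proof}
For $y\in Y$ we have $x+y\in X$ if and only if $y\in Y_x$, because three points make a line singular. Let $y,y'\in Y_x$. If $x+y\not\perp y'$, then Lemma~\ref{quad} with $s=x$ puts $x,y,y'$ in a symp. There they are pairwise orthogonal, so $x+y\perp y'$ after all. Hence $x+y+y'\in X$, that is, $y+y'\in Y_x$. We have also shown $Y_x\subseteq Y_{x+y}$, and equality follows by symmetry.
\end{proof}

We call the point set $x+Y_x$ the \emph{fibre} of $x$.

\begin{lemma}\label{line}
Let $x,x'$ be collinear $X$-points and let $y\in Y_x\setminus Y_{x'}$. Then $[x',y]$ exists, belongs to $\Theta$, and contains $x$ and $Y_x\cap Y_{x'}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{quad} the symp exists and contains $x$. Now apply convexity to its non-collinear $X$-points $x'$ and $x+y$, using $Y_{x+y}=Y_x$.
\end{proof}

We shall use three properties of the quadric $Q_\theta$, for $\theta\in\Theta$.
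\begin{compactenum}
\item[(Q1)] The map $x\mapsto\beta_\theta(x,\cdot)$ induces an isomorphism $\theta/(Y\cap\theta)\to R_\theta^*$, and every non-zero class contains an $X$-point. So $R_\theta\cap Y_x$ is a hyperplane of $R_\theta$ for each $X$-point $x$ of $\theta$. All hyperplanes occur, and two $X$-points give the same one exactly when they are in the same fibre.
\item[(Q2)] Let $x_1,\dots,x_m$ be $X$-points of $\theta$, independent modulo $Y$. They can be made pairwise collinear by adding to each $x_j$, $j\geq2$, a vector of $R_\theta\cap Y_{x_j}$. Namely, choose $y_i\in R_\theta$ with $\beta_\theta(x_j,y_i)$ equal to $1$ for $i=j$ and to $0$ otherwise, and replace $x_j$ by $x_j-\sum_{i<j}\beta_\theta(x_i,x_j)y_i$.
\item[(Q3)] A \emph{section} of $\theta$ is a linear map $\psi:R_\theta^*\to\theta$ such that $\psi(a)$ is an $X$-point collinear with $\ker a$ for each $a\neq0$. By (Q1), any $r'+1$ pairwise collinear $X$-points of $\theta$ that are independent modulo $Y$ span the image of a section. By (Q2), every $X$-point of $\theta$ lies in such an image.
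\end{compactenum}

\subsection{The mono-symplectic case}

\begin{fact}[{\cite[Main Result]{SVM}}]\label{svm}
Let $X_0$ span a projective space over $\K$, and let $r\geq1$. Let $\Xi_0$ be a family of at least two subspaces of projective dimension $2r+1$, each meeting $X_0$ in a non-degenerate hyperbolic quadric. Suppose that any two points of $X_0$ lie in a member of $\Xi_0$, that distinct members meet inside $X_0$, and that at each point of $X_0$ the tangent spaces to the quadrics span a subspace of projective dimension at most $4r$. Then $X_0$ is projectively equivalent to $\cS_{1,2}(\K)$, $\cS_{1,3}(\K)$, $\cS_{2,2}(\K)$, $\cG_{5,2}(\K)$, $\cG_{6,2}(\K)$, the half-spin variety $\mathcal D_{5,5}(\K)$, or $\cE_{6,1}(\K)$.
\end{fact}

\begin{prop}\label{mono}
If $\Theta=\emptyset$, then Main Result~\ref{main}$(i)$ holds.
\end{prop}
\begin{proof}
By (S1) we have $Z\subseteq Y_x$, and hence $Y_x=Y$, for all $x\in X$. By convexity every symp has vertex $Y$. So $X$ is a cone over $X\cap F$, where $F$ is a complement of $Y$. The set $X\cap F$ with the subspaces $\xi\cap F$ inherits (S1)--(S3), so Fact~\ref{svm} applies.

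Two varieties in that list fail (S3). In $\cS_{1,3}(\K)$ the space $T_x/\<x\>$ has dimension $4$, while two symps through $x$ share a line and so contribute at most $3$. In $\mathcal D_{5,5}(\K)$ we have $T_x/\<x\>\cong\Lambda^2\K^5$, and the symps through $x$ contribute the subspaces $\Lambda^2U$ with $\dim U=4$. Two of these span at most $6+6-3=9$ dimensions.
\end{proof}

From now on we assume $\Theta\neq\emptyset$.

\section{The structure of $Y$}\label{Ystr}

\subsection{The components of $Z$}

Any two $X$-points are collinear with a common $X$-point, as one sees in a symp containing them. In particular, $X$ is connected under collinearity.

\begin{lemma}\label{vertex}
Every $X$-point $x$ lies in a member of $\Theta$. If $x\in\xi\in\Xi$, then $V_\xi\subsetneq Y_x$, and $V_\xi$ lies in a member of $\Theta$.
\end{lemma}
\begin{proof}
Suppose $Y_x=Y$. Then $x$ lies in no member of $\Theta$, so $Y_{x'}=Y$ for all $X$-points $x'\perp x$ by Lemma~\ref{line}. By connectedness this holds for all $x'\in X$, which contradicts $\Theta\neq\emptyset$. Hence there is a $z\in Z\setminus Y_x$, and $x\in[x,z]\in\Theta$.

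By (Q1) and (Q2), the symp $[x,z]$ has an $X$-point $x'\perp x$ with $Y_x\not\subseteq Y_{x'}$. Let $u,u'$ be non-collinear $X$-points of $\xi$, both collinear with $x$. Suppose $V_\xi=Y_x$. Then $x'\notin\xi$, so by convexity we may assume $x'\not\perp u$. The symp $\zeta=[x',u]$ contains $x$. If $\zeta\in\Xi$, then $V_\zeta\subseteq Y_x\cap Y_{x'}\subsetneq V_\xi$, although both vertices have the same dimension. If $\zeta\in\Theta$, then (Q1) gives a point of $Y_x=V_\xi$ not collinear with $u$. Both are impossible.

So there is a $y\in Y_x\setminus V_\xi$. As $y\notin\xi$, we may assume $y\not\perp u$. By Lemma~\ref{line}, the member $[u,y]$ of $\Theta$ contains $V_\xi$.
\end{proof}

\begin{lemma}\label{trans}
If two distinct lines $uy$ and $uz$ lie in $Z$, then so does $yz$.
\end{lemma}
\begin{proof}
Suppose not. Then no $\theta\in\Theta$ contains all of $u,y,z$, for the two lines would both lie in $V_\theta$ or both in $R_\theta$. By (S1) and Lemma~\ref{vertex}, some $\theta\in\Theta$ contains $y$ and $z$. As $yz\not\subseteq Z$, we may assume $y\in V_\theta$ and $z\in R_\theta$. Since $r'\geq2$, there are two non-collinear $X$-points of $\theta$ collinear with $z$, and they are also collinear with $y$. Since $u\notin\theta$, one of them, say $w$, is not collinear with $u$. By Lemma~\ref{quad}, the member $[w,u]$ of $\Theta$ contains both $y$ and $z$, a contradiction.
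\end{proof}

Hence the maximal subspaces contained in $Z$ partition $Z$. We call them the \emph{components} of $Z$. For $\theta\in\Theta$, the subspaces $R_\theta$ and $V_\theta$ (if non-zero) are the intersections of $\theta$ with two different components.

\begin{prop}\label{key}
If $x$ is an $X$-point of $\theta\in\Theta$, then $Y_x\subseteq\theta$.
\end{prop}
\begin{proof}
Choose an $X$-point $x'\perp x$ of $\theta$ in another fibre, and put $M=Y_x\cap Y_{x'}$. For each $y\in Y_x\setminus M$, the symp $[x',y]$ contains $x$ and $M$ by Lemma~\ref{line}. It meets $Y_x$ exactly in $\<M,y\>$, because $M$ is the hyperplane of this intersection orthogonal to $x'$. By (Q1), $\theta$ is one of these symps.

Suppose $Y_x\not\subseteq\theta$. Then $\dim Y_x/M\geq2$, so at least three members $\theta'$ of $\Theta$ contain $x$ and $x'$. Each $R_{\theta'}$ meets $M$ non-trivially, as $\dim R_{\theta'}\geq3$. But $M\subseteq\theta$ meets at most two components. So for two of these symps, say $\theta_1\neq\theta_2$, the subspaces $R_{\theta_1}$ and $R_{\theta_2}$ lie in the same component. Take $z\in R_{\theta_1}\setminus Y_x$ and $y\in(R_{\theta_2}\cap Y_x)\setminus M$. The line $yz$ lies in $Z$, so Lemma~\ref{quad} gives $y\in[x,z]=\theta_1$. Then $\theta_1=[x',y]=\theta_2$, a contradiction.
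\end{proof}

Thus $Y_x=V_\theta\oplus(R_\theta\cap Y_x)$ for every $\theta\in\Theta$ through $x$. In particular, all $Y_x$ have the same finite dimension, and $X\cap\theta$ is a union of fibres.

\begin{lemma}\label{comp}
There are at most two components. Write $Z=C_1\cup C_2$, allowing $C_2=0$, and put $H_i(x)=C_i\cap Y_x$. Then $Y=C_1\oplus C_2$ and $Y_x=H_1(x)\oplus H_2(x)$. Moreover:
\begin{compactenum}[$(i)$]
\item for $z\in C_i\setminus Y_x$, the symp $\theta=[x,z]$ has $R_\theta=\<H_i(x),z\>$ and $V_\theta=H_{3-i}(x)$;
\item either $H_i(x)=C_i$ for all $x\in X$, or $\dim H_i(x)=r'<\dim C_i$ for all $x\in X$, in which case we call $C_i$ \emph{active};
\item any choice of an $r'$-dimensional subspace in each active $C_i$ is realised by the $H_i(x)$ of some $x\in X$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $C$ be a component and $x\in X$. If there is a $z\in C\setminus Y_x$, then $\theta=[x,z]$ has $R_\theta=C\cap\theta$. By Proposition~\ref{key}, $C\cap Y_x=R_\theta\cap Y_x$ then has dimension $r'$. So every component meets $Y_x$. As $Y_x$ lies in a member of $\Theta$, there are at most two components. The decompositions and $(i)$ follow.

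$(ii)$ Suppose $C_i\subseteq Y_x$, and let $x'\perp x$ be an $X$-point. A point $y\in C_i\setminus Y_{x'}$ would give, by Lemma~\ref{line}, a symp $\theta\ni x$ with $R_\theta\subseteq C_i\subseteq Y_x$, against (Q1). So $C_i\subseteq Y_{x'}$, and connectedness gives the claim.

$(iii)$ By $(i)$ and (Q1), we can replace $H_i(x)$ by any hyperplane of $\<H_i(x),z\>$ while keeping $H_{3-i}(x)$. Any two $r'$-dimensional subspaces of $C_i$ are linked by finitely many such steps.
\end{proof}

Since $\Theta\neq\emptyset$, we may assume that $C_1$ is active.

\subsection{Case distinction}

Two $X$-points are \emph{distant} if they are non-collinear and lie in a member of $\Xi$. For $x,x'\in X$, put
\[\delta(x,x')=\dim Y_x/(Y_x\cap Y_{x'}).\]

\begin{lemma}\label{delta}
\begin{compactenum}[$(i)$]
\item If $x,x'\in X$ are not distant, then either $\delta(x,x')=0$ and $x\perp x'$, or $\delta(x,x')=1$ and $x,x'$ lie in a member of $\Theta$.
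\item On distant pairs, $\delta$ takes a constant value $c\in\{1,2\}$.
\item If $c=2$, then $X\cap\theta=\{x\in X\mid Y_x\subseteq\theta\}$ for each $\theta\in\Theta$.
\end{compactenum}
\end{lemma}
\begin{proof}
$(i)$ If $x,x'$ lie in some $\theta\in\Theta$, then $Y_x$ and $Y_{x'}$ are hyperplanes of $Y\cap\theta$, equal only if $x,x'$ are in the same fibre. Otherwise $x\perp x'$ by (S1), and $Y_x=Y_{x'}$ by Lemma~\ref{line}.

$(ii)$ If $[x,x']=\xi\in\Xi$, then $Y_x\cap Y_{x'}=V_\xi$ by convexity. So $\delta(x,x')$ is constant, and it is non-zero by Lemma~\ref{vertex}. Applying $(i)$ to an $X$-point collinear with $x$ and $x'$ gives $c\leq2$.

$(iii)$ One inclusion is Proposition~\ref{key}. Conversely, let $Y_x\subseteq\theta$. Choose $w\in X\cap\theta$ with $Y_w\neq Y_x$, and $y\in Y_x\setminus Y_w$. Then $\delta(x,w)=1$, so $x$ and $w$ lie in some $\theta'\in\Theta$. As $y\in Y_x\subseteq\theta'$, we get $\theta'=[w,y]=\theta$.
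\end{proof}

\begin{prop}\label{cases}
One of the following holds.
\begin{compactenum}
\item[\emph{(H)}] Only $C_1$ is active, $\dim C_1=r'+1$ and $c=1$.
\item[\emph{(S)}] Both $C_1$ and $C_2$ are active, $\dim C_1=\dim C_2=r'+1$ and $c=2$.
\item[\emph{(G)}] Only $C_1$ is active, $\dim C_1=r'+2\geq5$ and $c=2$.
\end{compactenum}
In each case, $Y_x+Y_{x'}=Y$ whenever $x$ and $x'$ are distant.
\end{prop}
\begin{proof}
For active $C_i$ put $k_i=\dim C_i-r'\geq1$. By Lemma~\ref{delta} the maximum of $\delta$ is $c$, so Lemma~\ref{comp}$(iii)$ gives
\begin{equation}\label{diam}
\sum_{C_i\text{ active}}\min(r',k_i)=c\leq2.
\end{equation}
As $r'\geq2$, we are in case (H) or (S), unless only $C_1$ is active, $k_1\geq2$ and $c=2$. In that situation it suffices to show $r\geq2$, for then $r'\geq3$ and (\ref{diam}) forces $k_1=2$.

Let $x,x'$ be distant and $\xi=[x,x']$. Take $y\in Y_x\setminus V_\xi$ and $y'\in Y_{x'}\setminus V_\xi$. Since $C_2\subseteq V_\xi$, Lemma~\ref{comp}$(iii)$ gives a $w\in X$ with $Y_w=\<V_\xi,y,y'\>$. As $\delta(w,x)=1$, the points $w,x,y,y'$ lie in a member of $\Theta$, in which $y\perp x$ and $y'\not\perp x$. So for a suitable $\lambda\in\K$, the point $w+\lambda y'+\mu y$ is collinear with $x$ for all $\mu$. Symmetrically, for a suitable $\mu$ it is also collinear with $x'$, and it then lies in $\xi$. There are at least three choices for $\<V_\xi,y\>=Y_w\cap Y_x$. So the $X$-points of $\xi$ collinear with $x$ and $x'$ meet at least three fibres. For $r=1$ they would meet only two.

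The last assertion holds because $Y_x$ has codimension $c$ in $Y$ in all three cases.
\end{proof}

Let $A\cong C_1^*$ be the space of linear forms on $Y$ that vanish on $C_2$. The next two sections construct a map of the following kind.

\begin{defi}\em
Let $D$ be $A\otimes B$, for some vector space $B$, or $\Lambda^2A$. A linear map $\varphi:D\to W$ is a \emph{parametrisation} if:
\begin{compactenum}
\item[(P1)] $\varphi(\omega)\in X$ for all pure $\omega$, and every fibre contains such a point;
\item[(P2)] for pure $\omega,\omega'$, a point in the fibre of $\varphi(\omega)$ and a point in the fibre of $\varphi(\omega')$ are distant if and only if $\omega+\omega'$ is neither pure nor zero.
\end{compactenum}
\end{defi}

\section{The dual and half dual Segre varieties}\label{secS}

Suppose that we are in case (H) or (S). By Lemma~\ref{comp}$(i)$, each $X$-point lies in exactly one member of $\Theta_1=\{\theta\in\Theta\mid R_\theta=C_1\}$. For $a\in A\setminus\{0\}$ put $X_a=\{x\in X\mid Y_x\subseteq\ker a\}$. By (Q1), $X_a$ meets each member of $\Theta_1$ in exactly one fibre.

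There is a subspace $\sigma_a$ with $X\cap\sigma_a=X_a$ and $Y\cap\sigma_a=\ker a$. In case (S), take $\sigma_a=[x,z]$ with $x\in X_a$ and $z\in C_2\setminus Y_x$, and use Lemma~\ref{delta}$(iii)$. In case (H), the points of $X_a$ are pairwise collinear by Lemma~\ref{delta}. If $x,x'\in X_a$ are in different fibres, then $(x+y)+x'\in X$ for all $y\in\ker a$, so $x+x'\in X_a$. Hence $\sigma_a=X_a\cup\ker a$ is a singular subspace.

In both cases Lemma~\ref{delta} gives:
\begin{quote}
$(*)$\quad Two $X$-points are distant if and only if they lie neither in a common $X_a$ nor in a common member of $\Theta_1$.
\end{quote}
(In case (S), the two conditions say that the points differ in $H_1$ and in $H_2$, respectively.)

\begin{prop}\label{segre}
There is a parametrisation $\varphi:A\otimes B\to W$ with $\dim B\geq2$. In case \emph{(H)} it satisfies $Y_{\varphi(a\otimes b)}=\ker a$. In case \emph{(S)}, $B$ can be identified with the space of linear forms on $Y$ vanishing on $C_1$, and $Y_{\varphi(a\otimes b)}=\ker a\cap\ker b$.
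\end{prop}
\begin{proof}
Fix a basis $(e_i)$ of $A$. Let $B$ be a singular complement of $\ker e_1$ in $\sigma_{e_1}$; in case (S) it exists by (Q3). It has exactly one point in each fibre of $X_{e_1}$, hence in each member of $\Theta_1$. Let $\theta_b$ be the member of $\Theta_1$ through $b\in B\setminus\{0\}$. Distant points exist, so $\dim B\geq2$. In case (S), the polar form of $\sigma_{e_1}$ identifies $B$ with $C_2^*$, and then $V_{\theta_b}=C_2\cap\ker b$. Fix a basis $(f_j)$ of $B$.

\textit{Claim 1: there are sections $\psi_j:A\to\theta_{f_j}$ with $\psi_j(e_1)=f_j$ and $\psi_j(a)\perp\psi_l(a)$ for all $j,l$ and all $a\neq0$.}\\
By (Q3) there are sections with $\psi_j(e_1)=f_j$. In case (H) we are done, since $\sigma_a$ is singular. In case (S), fix $i\geq2$. The points $\psi_j(e_i)$ of $\sigma_{e_i}$ are collinear with the independent hyperplanes $V_{\theta_{f_j}}$ of $C_2$, so they are independent modulo $Y$. By (Q2) we can make them pairwise collinear by adding to $\psi_j(e_i)$ a vector of $V_{\theta_{f_j}}$. Doing so for each $i$ changes $\psi_j$ by a linear map into the vertex of $\theta_{f_j}$, so it remains a section.

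The claim now holds for the basis vectors. Suppose it holds for independent $a,a'$, and let $j\neq l$. By $(*)$, the points $\psi_j(a)$ and $\psi_l(a')$ are distant. Their symp $\xi\in\Xi$ contains $\psi_j(a')$ and $\psi_l(a)$ by convexity. So it contains $\psi_j(a+a')$ and $\psi_l(a+a')$. These two points are not distant by $(*)$, hence they are collinear. This proves Claim~1.

Define $\varphi$ by $\varphi(a\otimes f_j)=\psi_j(a)$. Then $\varphi(e_1\otimes b)=b$, and $\varphi(a\otimes B)$ is a singular subspace of $\sigma_a$.

\textit{Claim 2: for each $b\neq0$, the map $a\mapsto\varphi(a\otimes b)$ is a section of $\theta_b$.}\\
This holds for the basis vectors. Suppose it holds for independent $b,b'$. For $a\neq0$, the points $\varphi(a\otimes b)$ and $\varphi(a\otimes b')$ of $X_a$ are collinear and lie in different fibres, so their sum is in $X_a$. Thus $\varphi(A\otimes(b+b'))$ is a singular subspace through $b+b'$. For $a\notin\<e_1\>$, its point $\varphi(a\otimes(b+b'))$ is collinear with $b+b'$ and is not in $X_{e_1}$. By $(*)$ it lies in $\theta_{b+b'}$. This proves Claim~2.

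So $\varphi(a\otimes b)$ lies in the fibre $X_a\cap\theta_b$. This gives (P1) and the formulas for $Y_{\varphi(a\otimes b)}$, and (P2) restates $(*)$.
\end{proof}

\section{The dual line Grassmannians}\label{secG}

Suppose that we are in case (G). The \emph{label} of $x\in X$ is the $2$-dimensional subspace $S_x=Y_x^\circ$ of $A$. By Lemma~\ref{comp}, all $2$-dimensional subspaces occur as labels, and for each $a\in A\setminus\{0\}$ there is a $\theta_a\in\Theta$ with $Y\cap\theta_a=\ker a$. By Lemma~\ref{delta}$(iii)$,
\[X\cap\theta_a=\{x\in X\mid a\in S_x\}.\]
Here $R_{\theta_a}^*=A/\<a\>$, and the isomorphism of (Q1) takes the point $x$ to $S_x/\<a\>$. In particular, a label determines a single fibre. Two $X$-points are distant exactly when their labels meet trivially.

\begin{prop}\label{grass}
There is a parametrisation $\varphi:\Lambda^2A\to W$ with $Y_{\varphi(a\wedge b)}=\ker a\cap\ker b$ for all independent $a,b\in A$.
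\end{prop}
\begin{proof}
Let $(e_i)$ be a basis of $A$, with dual basis $(y_i)$ of $C_1$. For $i\neq j$, choose an $X$-point $x_{ij}=x_{ji}$ with label $\<e_i,e_j\>$.

\textit{Claim 1: we may assume that $x_{ij}\perp x_{ik}$ for all distinct $i,j,k$.}\\
In $\theta_{e_i}$, the point $y_k$ is orthogonal to $x_{il}$ exactly when $l\neq k$. So adding a multiple of $y_k$ to $x_{ij}$ preserves its label and affects only the conditions $x_{ij}\perp x_{ik}$ and $x_{ij}\perp x_{jk}$. We can therefore treat each triple $i<j<k$ separately. Add a multiple of $y_j$ to $x_{ik}$ and a multiple of $y_i$ to $x_{jk}$ so that both become collinear with $x_{ij}$. Then $x_{ik}\perp x_{jk}$ as well, since otherwise convexity would put $x_{ij}$ in $\theta_{e_k}$. This proves Claim~1.

By (Q3), for fixed $i$ the points $x_{ij}$ span the image of a section of $\theta_{e_i}$. We view it as a linear map $\psi_i:A\to\theta_{e_i}$ with kernel $\<e_i\>$. For $b\notin\<e_i\>$, the point $\psi_i(b)$ has label $\<e_i,b\>$. Hence
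\begin{equation}\label{inb}
\psi_i(b)\in\theta_b\qquad\text{for all $i$ and all $b\neq0$.}
\end{equation}
For $i\neq j$, both $\psi_i(e_j)$ and $\psi_j(e_i)$ are non-zero multiples of $x_{ij}$. Rescale each $\psi_j$, $j\geq2$, so that $\psi_j(e_1)=-\psi_1(e_j)$.

\textit{Claim 2: $\psi_j(e_k)=-\psi_k(e_j)$ for all $j,k$.}\\
Let $1<j<k$ and $s=e_1+e_j+e_k$. By (\ref{inb}), the vector
\[\psi_1(s)+\psi_j(s)+\psi_k(s)=\psi_j(e_k)+\psi_k(e_j)\]
lies in $\theta_s$. It is a multiple of $x_{jk}\notin\theta_s$, so it is zero. This proves Claim~2.

So there is a linear map $\varphi:\Lambda^2A\to W$ with $\varphi(e_i\wedge b)=\psi_i(b)$. Let $a,b$ be independent. By (\ref{inb}) and linearity, $\varphi(a\wedge b)\in\theta_b$. By antisymmetry, also $\varphi(a\wedge b)\in\theta_a$. The labels of the points $\psi_i(b)$ show that they span $\theta_b$ modulo $Y$. So the map $A/\<b\>\to\theta_b/(Y\cap\theta_b)$ induced by $\varphi(\,\cdot\wedge b)$ is surjective, hence bijective, and $\varphi(a\wedge b)\notin Y$. As $\theta_a\cap\theta_b$ is singular by (S2), $\varphi(a\wedge b)$ is an $X$-point with label $\<a,b\>$. All assertions follow.
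\end{proof}

\section{Conclusion}\label{concl}

Let $\varphi:D\to W$ be the parametrisation of Proposition~\ref{segre} or~\ref{grass}.

\begin{lemma}\label{inj}
If $\tau\in D$ is a sum of at most three pure tensors and $\varphi(\tau)\in Y$, then $\tau=0$.
\end{lemma}
\begin{proof}
Suppose $\tau\neq0$, and write $\tau=\omega_1+\dots+\omega_m$ with pure $\omega_i$ and $m$ minimal. By (P1), $m\in\{2,3\}$. By minimality and (P2), the points $x_1=\varphi(\omega_1)$ and $x_2=\varphi(\omega_2)$ are distant. So Proposition~\ref{cases} gives $\varphi(\tau)=y_1+y_2$ with $y_i\in Y_{x_i}$. The points $x_1-y_1$ and $x_2-y_2$ are again distant by (P2). But their sum is $0$ or the $X$-point $-\varphi(\omega_3)$, so they are collinear, a contradiction.
\end{proof}

\begin{theorem}\label{duo}
In cases \emph{(H)}, \emph{(G)} and \emph{(S)}, the set $X$ is as in Main Result~\ref{main}$(ii)$, $(iii)$ and $(iv)$, respectively.
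\end{theorem}
\begin{proof}
Fix a pure tensor $\omega=a\otimes b$ or $\omega=a\wedge b$, put $x=\varphi(\omega)$, and take $\xi_1,\xi_2$ as in (S3). Accordingly, put $T=A\otimes b+a\otimes B$ or $T=a\wedge A+b\wedge A$. By (P1), $\varphi(T)\subseteq T_x$.

Let $D_i$ be the span of the pure tensors $\omega'$ for which the fibre of $\varphi(\omega')$ contains a point of $\xi_i$ collinear with $x$. Then $D_i\subseteq T$ by (P2), and $T_x(\xi_i)\subseteq\varphi(D_i)+Y$. So (S3) gives $\varphi(T)\subseteq\varphi(D_1+D_2)+Y$. Every element of $T$ is a sum of at most two pure tensors, so Lemma~\ref{inj} yields
\begin{equation}\label{span}
T=D_1+D_2.
\end{equation}

\textit{Step 1: the dimensions in cases \emph{(H)} and \emph{(S)}.}\\
By $(*)$, the $X$-points of $\xi_i$ collinear with $x$ lie in the two singular subspaces $\xi_i\cap\theta_b$ and $\xi_i\cap\sigma_a$. So no three of them are pairwise non-collinear, which forces $r=1$. Hence $D_i=\<\omega,\,a_i\otimes b,\,a\otimes b_i\>$ for some $a_i\in A$ and $b_i\in B$. By (\ref{span}), $A$ and $B$ have dimension at most $3$. Therefore $\dim A=3$, while $\dim B\in\{2,3\}$ in case (H) and $\dim B=3$ in case (S).

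\textit{Step 2: a bound in case \emph{(G)}.}\\
The labels of the $X$-points of $\xi_i$ lie in the $4$-dimensional subspace $U_i=V_{\xi_i}^\circ$ of $A$. So $D_i\subseteq S_x\wedge U_i$, and (\ref{span}) gives $A=U_1+U_2$. As $S_x\subseteq U_1\cap U_2$, we obtain $\dim A\in\{5,6\}$.

\textit{Step 3: the coordinates.}\\
In all cases, every element of $D$ is now a sum of at most three pure tensors. By Lemma~\ref{inj}, $\varphi$ is injective and $\varphi(D)\cap Y=0$. Since $X\cup Z$ spans $W$, we may identify $W$ with $D\oplus Y$, and then
\[X=\{(\omega',y)\mid \omega'\in D\text{ pure},\ y\in Y_{\varphi(\omega')}\}.\]
The subspaces $Y_{\varphi(\omega')}$ are given by Propositions~\ref{segre} and~\ref{grass}. In case (S), this set is $\DS_{2,2}(\K)$. In case (H), it is the cone with vertex $C_2$ over $\HDS_{2,k}(\K)$, where $k=\dim B-1$. In case (G) with $\dim A=6$, it is the cone with vertex $C_2$ over $\DG_{6,2}(\K)$.

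\textit{Step 4: in case \emph{(G)}, $\dim A\neq5$.}\\
Otherwise $U=U_1\cap U_2$ has dimension $3$, so there is a $y\in Y_x$ on which $U$ does not vanish. As $y\in T_x$, Axiom (S3) gives $y=p_1-p_2$ with $p_i=(\omega',y_i)\in T_x(\xi_i)$. Here $\omega'\in\Lambda^2U_1\cap\Lambda^2U_2=\Lambda^2U$, so $\omega'$ is pure or zero. We show that $U$ vanishes on $y_1$ and $y_2$, which contradicts $y=y_1-y_2$.

Recall that $x=(\omega,0)$. If $\omega'\in\<\omega\>$, then $y_i\in Y\cap\xi_i=V_{\xi_i}$, on which $U$ vanishes. So let $\omega'\notin\<\omega\>$. A point of $\xi_i$ outside $Q_{\xi_i}$ is the sum of two distant points, so by (P2) its first coordinate is not pure. Hence $p_i\in Q_{\xi_i}$. As $p_i\in T_x(\xi_i)$, both $p_i=(\omega',y_i)$ and $p_i+x=(\omega'+\omega,y_i)$ are $X$-points. Their labels vanish on $y_i$. These labels are distinct $2$-dimensional subspaces of $U$, so they span $U$.
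\end{proof}

Together with Proposition~\ref{mono}, this proves Main Result~\ref{main}.

\end{document}
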